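\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dk}{d_k}
\newcommand{\dv}{d_v}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Attn}{Attn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
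\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Instance-Optimal Compression of Softmax Attention:\\
The Retrieval Dimension of a Key--Value Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the cache of a softmax-attention head can be compressed,
for every set of keys and every set of queries. Let $R(\eps)$ be the largest
number of queries whose outputs can be given arbitrary signs, with margin
$\eps$, by a choice of bounded scalar values. Every data structure with error
$\eps$ needs $\Omega(\dv R(2\eps))$ bits, even if it is handed the keys for
free. Conversely, a random softmax head on $O(R(c\eps))$ of the original keys,
with biases and refitted values, has error $\eps$ at each query with
probability $15/16$. All constants are absolute: no logarithm appears, and
nothing is assumed about the norms of keys or queries. Selecting keys and
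refitting values is therefore an optimal form of compression on every instance
with $\dk=O(\dv)$, up to the word length and constant factors in size and
accuracy. The median of $O(\dk\log(R/\eps))$ such heads is accurate at all
queries simultaneously; the factor $\dk$ is necessary, and the median can be
exponentially smaller than any single query-oblivious coreset. The
construction is efficient given the queries or a sample of them. It rests on a
dimension-free decomposition theorem for subsets of $\ell_1$, proved by local
search on a Lewis determinant.
\end{abstract}

% =====================================================================
\section{Introduction}
\label{sec:intro}

An \emph{instance} consists of keys $K=(k_1,\dots,k_n)$ in $\R^{\dk}$ and a
nonempty set $Q\subseteq\R^{\dk}$ of queries. For values $v_i\in\R^{\dv}$ with
$\norm{v_i}\le1$, the rows of a matrix $V$, put
\begin{equation}
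\label{eq:attn}
 B(q)=\sum_{i=1}^ne^{q\T k_i},\qquad p_i(q)=\frac{e^{q\T k_i}}{B(q)},\qquad
 \Attn(q)=\sum_{i=1}^np_i(q)v_i=V\T p(q).
\end{equation}
Unmarked norms are Euclidean, or operator norms for matrices. A
\emph{compressed head} $H$ of size $|S|$ keeps the keys indexed by
$S\subseteq[n]$ and gives each a weight $u_i>0$ and a value
$\tilde v_i\in\R^{\dv}$:
\begin{equation}
\label{eq:head}
 B_H(q)=\sum_{i\in S}u_ie^{q\T k_i},\qquad
 \Attn_H(q)=\frac1{B_H(q)}\sum_{i\in S}u_ie^{q\T k_i}\,\tilde v_i .
\end{equation}
This is softmax attention with the bias $\log u_i$ added to each logit, the
format used in practice by attention matching~\cite{ZFGK26,WRZP26}. When
$\tilde v_i=v_i$ it is a \emph{weighted coreset}.

For centred keys in the unit ball and queries in the ball of radius $\rho$, the
worst case is well understood. Liberty, Andoni and Kleiner~\cite{LAK26} and
Cohen~\cite{Coh26} show that unweighted coresets of size
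$O(e^{\rho}\sqrt{d\log(2+\rho)}/\eps)$ serve the whole ball when $\dk=\dv=d$,
and that $e^{\rho}\sqrt d/\eps$ can be necessary. Cohen also measured $\rho$ in
two language models and found it above $24$ on every head, where these bounds
exceed the length of the cache. Yet caches are compressed successfully in
practice. The worst case over a ball does not say which caches can be
compressed, to what size, or whether some cleverer encoding would do much
better than discarding keys.

This paper answers these three questions instance by instance. The competitor
is as strong as possible. A \emph{$b$-bit scheme} encodes $V$ in $b$ bits and
answers queries from them; encoder and decoder both know $K$ and $Q$, share
randomness, and have unlimited time. Let $b(\eps)$ be the least $b$ for which,
for every $V$ and every $q\in Q$, the answer is within $\eps$ of $\Attn(q)$
with probability at least $\frac34$. Let $b^{\rm all}(\eps)\ge b(\eps)$ be the
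same quantity for deterministic schemes, which are correct on all of $Q$ at
once. One parameter governs both.

\begin{definition}[Retrieval dimension]
\label{def:R}
Queries $q_1,\dots,q_r$ are \emph{$\eps$-shattered} if for every
$\sigma\in\{\pm1\}^r$ there are scalar values $x\in[-1,1]^n$ with
$\sigma_j\inner{p(q_j)}x\ge\eps$ for all $j$. The \emph{retrieval dimension}
$R(\eps)$ of $(K,Q)$ is the largest size of an $\eps$-shattered subset of $Q$.
\end{definition}

Thus $R(\eps)$ counts the bits that can be written into the values and read
back one per query; it is a fat-shattering dimension~\cite{KS94}. If $M$ is the
matrix with rows $p(q_1),\dots,p(q_r)$, being $\eps$-shattered is equivalent to
each of
\begin{equation}
\label{eq:shatter}
 \norm{M\T\gamma}_1\ge\eps\norm\gamma_1\quad\text{for all }\gamma\in\R^r,
 \qquad\qquad M[-1,1]^n\supseteq[-\eps,\eps]^r .
\end{equation}
Indeed, $\sigma=\operatorname{sign}\gamma$ gives the first condition, comparing
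support functions gives the second, and the second implies the definition. In
particular $1\le R(\eps)\le n$ for $\eps\in(0,1]$.

\subsection{Results}

In Theorems~\ref{thm:main}--\ref{thm:alg} the instance is arbitrary,
$\eps\in(0,\frac12]$, $c=1/20000$ and $R:=R(c\eps)$. Implied constants are
absolute throughout, and no constant has been optimised.

\begin{theorem}[Instance-optimal compression]
\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item For every $V$ there is a random compressed head $H$ of size at most $36R$
such that, for each $q\in Q$, with probability at least $\frac{15}{16}$,
\begin{equation}
\label{eq:guarantee}
 \norm{\Attn_H(q)-\Attn(q)}\le\eps\qquad\text{and}\qquad|B_H(q)/B(q)-1|\le\eps .
\end{equation}
Its keys and weights do not depend on $V$; its values are linear in $V$ and
have norm $O(R/\eps)$.
\item For every $V$ there is a random weighted coreset of size at most
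$(4\dv+8)R$ that satisfies~\eqref{eq:guarantee} with the same probability.
\item $\dv R(2\eps)/100\le b(\eps)=O(\dv R\log(R/\eps))$, and
$b^{\rm all}(\eps)=O((\dk+\dv)R\log(n/\eps))$.
\end{enumerate}
\end{theorem}

By (a) and (c), if \emph{any} scheme reaches error $\eps$ with $b$ bits, then a
softmax head on $O(b/\dv)$ of the original keys reaches error $O(\eps)$. When
$\dk=O(\dv)$ that head consists of $O(b)$ numbers, its keys included. No
quantiser, sketch, polynomial expansion or learned encoder that works for all
bounded values can save more than the word length and constant factors. With
the original values, $O(b)$ pairs suffice by~(b). The factor $\dv$ in (b) is
needed already for $Q=\{0\}$ and small $\eps$, by the mean floor
of~\cite[\S6]{Coh26}. The second inequality in~\eqref{eq:guarantee} is what
allows uncompressed tokens to be appended to $H$ later.

A decoding model computes its queries from the compressed cache, so one also
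wants a guarantee for all queries at once~\cite[\S2]{Coh26}. Call a
\emph{median} of $x_1,\dots,x_L\in\R^{\dv}$ any $x_l$ that minimises the radius
of a ball about $x_l$ containing more than $L/2$ of the points~\cite{HS16}.

\begin{theorem}[All queries at once]
\label{thm:uniform}
Let $\delta\in(0,1)$. For a suitable $L=O(\dk\log(R/\eps)+\log(1/\delta))$, draw
$L$ independent copies of the head of Theorem~\ref{thm:main}(a). With
probability at least $1-\delta$, the median of their outputs is within $21\eps$
of $\Attn(q)$ for every $q\in Q$. The same holds for the coresets of
Theorem~\ref{thm:main}(b), with $\dv R$ in place of $R$ inside the logarithm.
\end{theorem}

The number of copies depends on neither $n$ nor the radius of $Q$, except
through $R$. Neither the factor $\dk$ nor, for coresets, the median can be
dropped.

\begin{proposition}[The price of uniformity]
\label{prop:sep}
\leavevmode
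\begin{enumerate}[label=(\roman*),nosep]
\item For all $r\ge1$ and $\dk\ge4$ there is a family of caches with scalar
values, $Q$ a ball, and $R(\eps)=O(r/\eps^2)$ for every $\eps$, on which any
encoding that determines $\Attn$ to within $\frac1{100}$ on all of $Q$, without
access to the keys, needs $\Omega(r\dk^2)$ bits.
\item For all large $\rho$ there is a cache with unit keys, scalar values and
$\dk=O(\rho^5)$ such that, for the query ball of radius $\rho$,
$R(\eps)=O(\eps^{-2})$ for every $\eps$, while every weighted coreset with error
at most $\frac12$ on the whole ball has more than $e^{\rho}/8$ pairs.
\end{enumerate}
\end{proposition}

On the cache of (ii), a median of coresets with $\mathrm{poly}(\rho/\eps)$ pairs
in all serves the whole ball. There the factor $e^\rho$ is the cost of
insisting on a single coreset, not a property of the cache.

The construction selects $m\le2R$ \emph{anchor} queries. They form a matrix $M$
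and determine an explicit closed region $Q_M\subseteq\R^{\dk}$, on all of which
the heads have the guarantees of Theorems~\ref{thm:main}(a),(b)
and~\ref{thm:uniform}. We call an algorithm \emph{efficient} if it performs an
expected polynomial number of real arithmetic operations, eigendecompositions
and exact solutions of convex programs of polynomial size. Bit precision is not
tracked.

\begin{theorem}[Efficient construction]
\label{thm:alg}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Anchors with $Q\subseteq Q_M$, and the heads, are computed efficiently
with $O(R\log(1/\eps))$ calls to an oracle that returns a point of
$Q\setminus Q_M$ if there is one. For a finite list $Q$ the oracle is itself
efficient.
\item Run the algorithm on $N>2R$ independent samples from an unknown
distribution $\nu$ on $Q$. It returns $m\le2R$ anchors and, with probability at
least $1-\delta$,
\[
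 \nu(Q_M)\ge1-\frac{m\log(2N)+\log(1/\delta)}{N-m}.
\]
\end{enumerate}
The algorithm is not told $R$, and its output certifies
$b(c\eps/2)\ge m\dv/200$.
\end{theorem}

The conclusion of~\cite{Coh26} proposes a guarantee over the realised query
distribution as a way past $e^\rho$, at the expense of uniformity.
Theorems~\ref{thm:alg}(b) and~\ref{thm:uniform} give such a guarantee and keep
uniformity on a learned region of nearly full measure.

Finally we return to the ball. For $x$ uniform on $S^d\subset\R^{d+1}$ put
$\Lambda_d(\rho):=e^{\rho}/\E e^{\rho x_1}$.

\begin{theorem}[The query ball]
\label{thm:ball}
Let $d=\dk\ge2$, $\rho\ge1$, $\norm{k_i}\le1$ and $Q=\{q:\norm q\le\rho\}$.
\begin{enumerate}[label=(\alph*),nosep]
\item $R(\eps)\le\Lambda_d(\rho)/\eps^2$, and some centred key set has
$R(\frac12)\ge\Lambda_d(\rho)\big/\bigl(48\sqrt{1+\rho/(d-1)}\bigr)$.
\item If $\sum_ik_i=0$ then $R(\eps)\le\sqrt e\,e^{\rho}/\eps$.
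\item If moreover $\frac1n\sum_ie^{\theta\T k_i}\le e^{\tau^2\norm\theta^2/2}$
for $\norm\theta\le2\rho$, then $R(\eps)\le e^{2\tau^2\rho^2}/\eps^2$.
\end{enumerate}
\end{theorem}

At constant accuracy, (a) gives the worst case up to a constant factor whenever
$\rho=O(d)$. This covers $\rho\asymp d$, the regime of the median heads
measured in~\cite{Coh26}, where $\Lambda_d(\rho)=e^{\rho-\Theta(d)}$ and the
exponential lower bound of~\cite{LAK26} does not apply. Part~(b) gives heads of
size $O(e^\rho/\eps)$ in every dimension, which matches, up to the word length
and for $\dk=O(\dv)$, the lower bound of $\Omega(\dv e^\rho/\eps)$ bits
in~\cite{LAK26}. For well-spread keys, $\tau^2=O(1/d)$, part~(c) replaces
$e^\rho$ by $e^{O(\rho^2/d)}$.

\subsection{Related work}

The bounds of~\cite{HO25,KSHZK25,LAK26,Coh26} and the nearly tight streaming
bounds of Chen et al.~\cite{CFIKKP26} are minimax over classes of instances, as
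is the analysis under bounded key--query similarity in~\cite{CFIKKP26b}. The
algorithm of~\cite{CFIKKP26} already stores a low-degree part of the kernel
directly and thins the remainder.

The closest work is that of Haverbeck et al.~\cite{HKV26}. They bound the mean
squared error under a query distribution by the spectral tail of a response
covariance, preserving the leading eigenspace exactly and sparsifying on its
complement. Section~\ref{sec:reduction} follows the same plan. Their matching
lower bounds are for specially constructed caches, against summaries with few
atoms; ours holds for every key set and against every data structure. Their
parameter sees the particular values and averages over queries, so it can be
small when $R$ is not. Sui, Zhang and Tang~\cite{SZT26} bound the approximation
rank of attention and obtain the order $\rho^{d/2}$ in fixed dimension, which
is the order of $\Lambda_d(\rho)$ there.

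Several tools are borrowed. The change of density is
Lewis's~\cite{Lew78,CP15}, and local search on a determinant goes back at least
to barycentric spanners~\cite{AK04}. Lemma~\ref{lem:sauer} is a variant of the
volumetric Sauer--Shelah lemma of Vershynin~\cite{Ver05}. The two sampling
lemmas are versions of~\cite{DT04,BG17,Ban19} and~\cite{BSS12,CP19,CD24}, and
the refitting is a calibration estimator~\cite{DS92}. The main new step is
Theorem~\ref{thm:decomp}, which says that a decomposition suited to these tools
exists whenever the retrieval dimension is small. It can be read as a
quantitative relative of the Kadec--Pe\l czy\'nski dichotomy~\cite{KP62}.

% =====================================================================
\section{Why one coreset is not enough}
\label{sec:why}

A small coreset gives some key a large weight, and a query aimed at that key
exposes it. This can happen even when no query can single out a key in the full
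cache. The following bound makes the point precise.

\begin{lemma}[Second moment]
\label{lem:chi}
For every positive probability vector $\mu$,
$R(\eps)\le\eps^{-2}\sup_{q\in Q}\sum_ip_i(q)^2/\mu_i$.
\end{lemma}

\begin{proof}
Let $M$ have $r$ rows and satisfy~\eqref{eq:shatter}. For uniform signs
$\sigma$, Cauchy--Schwarz gives
$\eps^2r^2\le\E\norm{M\T\sigma}_1^2\le\E\sum_i(M\T\sigma)_i^2/\mu_i
=\sum_{j\le r}\sum_ip_i(q_j)^2/\mu_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
(i) Let $D=\lfloor\dk/2\rfloor-1$ and let $Q$ have radius $2$. By comparing
volumes, the operator-norm unit ball of $\R^{D\times D}$ has a finite
$\frac12$-separated subset $\mathcal X$ with at least $2^{D^2}$ elements. Fix
distinct unit vectors $a_1,\dots,a_r\in\R^2$ and a large $\lambda$. To
$(X_1,\dots,X_r)\in\mathcal X^r$ associate a cache of $r$ groups. Group $j$ has
the $2^D$ keys $(\lambda a_j,\xi,X_j\T\xi)$, $\xi\in\{\pm1\}^D$, with value $1$,
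and $2^D$ copies of $(\lambda a_j,0,0)$ with value $0$. Pad with a zero
coordinate if $\dk$ is odd.

At $q=(a,x,x')\in Q$ the weights in group $j$ are, up to a common factor,
$e^{\xi\T\theta}$ and $1$, where $\theta=x+X_jx'$ and $\norm\theta^2\le8$. Their
mean is at least $1$ and their mean square at most
$\prod_l\cosh(2\theta_l)\le e^{16}$. Hence $n\sum_ip_i(q)^2\le e^{16}r$, and
Lemma~\ref{lem:chi} bounds $R$.

Suppose two caches have $X_j\ne X_j'$. Choose a unit vector $z$ with
$\norm{(X_j-X_j')z}\ge\frac12$ and ask $q=(a_j,-X_j'z,z)\in Q$. As
$\lambda\to\infty$ all the mass goes to group $j$. The second output tends to
$\frac12$, and the first to $f/(1+f)$ with
$f=\prod_l\cosh(((X_j-X_j')z)_l)\ge\frac98$. The limits differ by at least
$\frac1{34}>\frac2{100}$. For large $\lambda$ the $|\mathcal X|^r$ caches
therefore need distinct encodings.

(ii) Let $n=2\lceil2\rho^2e^{2\rho}\rceil$. By Fact~\ref{fact:code} there are
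$n$ unit keys in dimension $O(\rho^5)$ with $|k_i\T k_j|\le1/(2\rho^2)$ for
$i\ne j$. Give half of them the value $1$ and half $-1$. If $t$ keys have
$|q\T k_i|>1$ for some $q\in Q$, summing them with the appropriate signs gives
$t^2\le\rho^2(t+t^2/(2\rho^2))$, so $t\le2\rho^2$. Hence $B(q)\ge n/(2e)$ and
$\sum_ie^{2q\T k_i}\le8n$, and Lemma~\ref{lem:chi} gives
$R(\eps)\le32e^2/\eps^2$.

Given a weighted coreset with $|S|\le e^\rho/8$, let $i$ have the largest weight
and put $q=\rho k_i$. All other logits lie in $[-1/(2\rho),1/(2\rho)]$ and
$e^\rho=o(n)$, so $\Attn(q)=o(1)$. In the coreset, $i$ receives a share at least
$e^\rho/(e^\rho+2|S|)\ge\frac45$, so the output has absolute value at least
$\frac35$.
\end{proof}

% =====================================================================
\section{The upper bound}
\label{sec:upper}

Fix $\eta\in(0,\frac1{40}]$; the theorems use $\eta=c\eps$. This section uses
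nothing about softmax except that the $p(q)$ are positive probability vectors,
so it applies to normalised averages under any positive kernel.

\subsection{The Lewis determinant}

For $\alpha\in\R^n_{>0}$ put $\norm x_\alpha^2=\sum_ix_i^2/\alpha_i$. For
$N\in\R^{r\times n}$ of rank $r$, with columns $N_i$, let
\[
 \Sigma(N,\alpha)=\sum_iN_iN_i\T/\alpha_i,\qquad
 \ell_i(N,\alpha)=N_i\T\Sigma(N,\alpha)^{-1}N_i/\alpha_i .
\]
The matrix $\Sigma(N,\alpha)$ is the Gram matrix of the rows of $N$ in the norm
$\norm\cdot_\alpha$. The $\ell_i$ are the diagonal entries of the orthogonal
projection onto the row space of $N\diag(\alpha)^{-1/2}$. So they lie in
$[0,1]$, sum to $r$, and do not increase when a row is deleted. Writing
$\alpha_i=e^{x_i}$ and $N_J$ for the columns indexed by $J$, the Cauchy--Binet
formula gives
\[
 f(x):=\log\det\Sigma(N,\alpha)=\log\sum_{|J|=r}(\det N_J)^2e^{-\sum_{i\in J}x_i}.
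\]
This function is convex and $\partial_if=-\ell_i$. Hence for all
$\alpha,\beta\in\R^n_{>0}$,
\begin{equation}
\label{eq:convex}
 \log\det\Sigma(N,\beta)\ge\log\det\Sigma(N,\alpha)
 +\sum_i\ell_i(N,\alpha)\log\frac{\alpha_i}{\beta_i}.
\end{equation}

An \emph{anchor matrix} is a matrix $M$ with linearly independent rows
$p(q_1),\dots,p(q_m)$, where $m\ge1$ and $q_j\in Q$. No column of $M$ vanishes,
so every index lies in some $J$ with $\det M_J\ne0$. For $N=M$ the strictly
convex function $f(x)+\sum_ie^{x_i}$ therefore tends to infinity with $\norm x$.
Its minimiser gives the \emph{Lewis weights}: the unique $\pi\in(0,1]^n$ with
$\ell_i(M,\pi)=\pi_i$ for all $i$. With $\Sigma=\Sigma(M,\pi)$ and
$y_i=\Sigma^{-1/2}M_i/\pi_i$,
\begin{equation}
\label{eq:lewis}
 \norm{y_i}=1,\qquad\sum_i\pi_iy_iy_i\T=I_m,\qquad\sum_i\pi_i=m .
\end{equation}
Put $\Delta(M)=\sqrt{\det\Sigma}$. Let $t_j=((\Sigma^{-1})_{jj})^{-1/2}$ be the
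$\norm\cdot_\pi$-distance from row $j$ to the span of the other rows. If $m=1$
then $\pi=p(q_1)$ and $\Delta=t_1=1$.

\begin{definition}[Residual and covered region]
For $a\in\R^n$ let
\[
 \res_M(a)=\min\{\norm g_\pi+\norm h_1:\ a=M\T\gamma+g+h\},\qquad
 Q_M=\{q:\res_M(p(q))\le40\eta\}.
\]
Call $M$ \emph{reduced} if $t_j\ge11\eta$ for all $j$.
\end{definition}

The three summands will be treated differently. The first is preserved exactly,
the second has small variance under sampling at rates $\pi_i$, and the third
has small total mass.

\begin{lemma}[Insertion and deletion]
\label{lem:moves}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item If $M^+$ is $M$ with a row $a=p(q)$ outside its row space appended, then
$\Delta(M^+)\ge\Delta(M)\res_M(a)/(2\sqrt e)$.
\item If $m\ge2$ and $M^-$ is $M$ with row $j$ deleted, then
$\Delta(M^-)\ge\Delta(M)/t_j$.
\end{enumerate}
\end{lemma}

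\begin{proof}
(i) Let $\pi^+$ be the Lewis weights of $M^+$. Choose $\gamma$ to minimise
$t=\norm z_{\pi^+}$, where $z=a-M\T\gamma$. Put
\[
 \mathcal D=\sum_i\Bigl(\pi_i^+-\pi_i-\pi_i\log\frac{\pi_i^+}{\pi_i}\Bigr)
 =1+\sum_i\pi_i\log\frac{\pi_i}{\pi_i^+}.
\]
Each term of the first sum is nonnegative. By~\eqref{eq:convex},
\begin{equation}
\label{eq:gain}
 \Delta(M^+)^2=t^2\det\Sigma(M,\pi^+)\ge t^2e^{\mathcal D-1}\Delta(M)^2 .
\end{equation}
Let $J=\{i:\pi_i^+>4\pi_i\}$. Since $x-1-\log x\ge2x/5$ for $x\ge4$, we have
$\sum_{i\in J}\pi_i^+\le5\mathcal D/2$. Let $h$ and $g$ be the restrictions of
$z$ to $J$ and to its complement. Then $\norm g_\pi\le2\norm g_{\pi^+}$ and, by
Cauchy--Schwarz, $\norm h_1\le\sqrt{5\mathcal D/2}\,\norm h_{\pi^+}$. As
$\norm g_{\pi^+}^2+\norm h_{\pi^+}^2=t^2$,
\[
 \res_M(a)^2\le t^2(4+5\mathcal D/2)\le4t^2e^{\mathcal D}.
\]
Combine this with~\eqref{eq:gain}.

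(ii) Let $\pi^-$ be the Lewis weights of $M^-$ and
$\ell_i=\ell_i(M^-,\pi)\le\pi_i$. Both $\ell$ and $\pi^-$ sum to $m-1$, so
$\sum_i\ell_i\log(\pi_i/\pi_i^-)\ge\sum_i\ell_i\log(\ell_i/\pi_i^-)\ge0$.
By~\eqref{eq:convex},
$\Delta(M^-)^2\ge\det\Sigma(M^-,\pi)=\Delta(M)^2/t_j^2$.
\end{proof}

\subsection{From volume to retrieval}

Write $P_I$ for the projection onto the coordinates in $I$. Volumes are taken
in the ambient coordinate space, and the point $\R^{\emptyset}$ has volume one.

\begin{lemma}[Sauer--Shelah for volume]
\label{lem:sauer}
Let $Z=-Z\subset\R^m$ be nonempty, compact and convex, and let $\mathcal I$ be
the family of $I\subseteq[m]$ with $P_IZ\supseteq[-\eta,\eta]^I$. Then
$\vol Z\le\sum_{I\in\mathcal I}(2\eta)^{m-|I|}\vol P_IZ$.
\end{lemma}

\begin{proof}
For a compact convex $Y\subset\R^J$ and $j\in J$, the \emph{erosion}
$Y'=\{x:x+[-\eta,\eta]e_j\subseteq Y\}$ is compact and convex. A line parallel
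to $e_j$ that meets $Y$ in length $s$ meets $Y'$ in length $(s-2\eta)_+$. So
\[
 \vol Y\le2\eta\vol P_{J\setminus j}Y+\vol Y'.
\]
Start from $Z$ and apply this to every set present, for $j=1,\dots,m$ in turn.
The result is $\vol Z\le\sum_I(2\eta)^{m-|I|}\vol Y_I$, where $Y_I\subset\R^I$
was eroded in the coordinates of $I$ and projected along the others. By
induction on the steps, $Y_I+[-\eta,\eta]^I\subseteq P_IZ$. If $Y_I$ is
nonempty, $P_IZ$ thus contains a translate of the cube and, being symmetric and
convex, the cube itself. Finally $Y_I\subseteq P_IZ$.
\end{proof}

\begin{lemma}[Volume of the set of outputs; cf.~\cite{Ball91}]
\label{lem:vol}
For $N\in\R^{r\times n}$ of rank $r$ and $\alpha\in\R^n_{>0}$,
\[
 \vol N[-1,1]^n\le2^re^{\norm\alpha_1/2}\sqrt{\det\Sigma(N,\alpha)}.
\]
For an anchor matrix, $\vol M[-1,1]^n\ge2^m\Delta(M)$; in particular
$\Delta(M)\le1$.
\end{lemma}

\begin{proof}
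Use Fact~\ref{fact:zono}. By Cauchy--Schwarz and Cauchy--Binet,
$(\sum_J|\det N_J|)^2\le\det\Sigma(N,\alpha)\sum_J\prod_{i\in J}\alpha_i$, and
the last sum is at most $\prod_i(1+\alpha_i)\le e^{\norm\alpha_1}$. For the
lower bound let $y_J$ have columns $y_i$, $i\in J$. Hadamard's inequality gives
$|\det y_J|\le1$, so
\[
 \sum_J|\det M_J|=\Delta(M)\sum_J|\det y_J|\prod_{i\in J}\pi_i
 \ge\Delta(M)\sum_J(\det y_J)^2\prod_{i\in J}\pi_i=\Delta(M),
\]
by Cauchy--Binet and~\eqref{eq:lewis}. The last claim follows from
$M[-1,1]^n\subseteq[-1,1]^m$.
\end{proof}

\begin{lemma}[Half the anchors are shattered]
\label{lem:half}
A reduced anchor matrix has $m\le2R(\eta)$ rows.
\end{lemma}

\begin{proof}
Let $Z=M[-1,1]^n$. Jacobi's identity for complementary minors and Hadamard's
inequality give
\[
 \det\Sigma_{II}=\det\Sigma\cdot\det(\Sigma^{-1})_{I^cI^c}
 \le\Delta(M)^2(11\eta)^{-2(m-|I|)}.
\]
By Lemma~\ref{lem:vol} for the rows in $I$, with $\alpha=\pi$, we get
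$\vol P_IZ\le2^{|I|}e^{m/2}\Delta(M)(11\eta)^{-(m-|I|)}$; this also holds for
$I=\emptyset$, where the minor is $1$. Insert this and
$\vol Z\ge2^m\Delta(M)$ into Lemma~\ref{lem:sauer}:
\[
 1\le e^{m/2}\sum_{I\in\mathcal I}11^{-(m-|I|)}.
\]
If every $I\in\mathcal I$ had $|I|<m/2$, the right side would be at most
$(4e/11)^{m/2}<1$. So some $I\in\mathcal I$ has $|I|\ge m/2$, and
by~\eqref{eq:shatter} its queries are $\eta$-shattered.
\end{proof}

\subsection{The decomposition}

\begin{definition}[Anchor search]
\label{def:search}
Start with the single row $p(q)$ for some $q\in Q$. While there is
$q\in Q\setminus Q_M$, perform a \emph{round}: append $p(q)$, then delete rows
with $t_j<11\eta$ one at a time, recomputing the Lewis weights after each
change, until $M$ is reduced.
\end{definition}

\begin{theorem}[Decomposition]
\label{thm:decomp}
The search stops after at most $21R(\eta)\log(1/\eta)$ rounds, with a reduced
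anchor matrix of $m\le2R(\eta)$ rows. Every $q\in Q$ then has
\[
 p(q)=M\T\gamma+g+h,\qquad
 \Bigl(\sum_i\frac{g_i^2}{\pi_i}\Bigr)^{1/2}+\sum_i|h_i|\le40\eta,
 \qquad\text{where }\sum_i\pi_i=m .
\]
\end{theorem}

\begin{proof}
Let $\Psi(M)=\Delta(M)/(11\eta)^m$; initially $\Psi\ge1$. An appended row has
positive residual, so the rows stay independent. A matrix with one row is
reduced, so the last row is never deleted. By Lemma~\ref{lem:moves}, an
insertion multiplies $\Psi$ by at least $40/(22\sqrt e)>1.1$ and a deletion does
not decrease it. After each round $M$ is reduced, so
$\Psi\le\eta^{-2R(\eta)}$ by Lemmas~\ref{lem:vol} and~\ref{lem:half}. Since
$2/\log1.1<21$, the bound on the rounds follows. At termination
$Q\subseteq Q_M$.
\end{proof}

\subsection{The reduction to a head}
\label{sec:reduction}

Two sampling lemmas are needed; both are proved in Appendix~\ref{app:sampling}.
In each, $\pi$ and $y_i$ are as in~\eqref{eq:lewis}.

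\begin{lemma}[Balanced sample]
\label{lem:round}
For $\Gamma\in\R^{D\times n}$ there is a random $w\in\R^n_{\ge0}$ with
$\E w=\one$ and $\Cov(w)\preceq2\diag(\pi)^{-1}$, which always has at most
$m+2D+1$ nonzero entries and satisfies $\Gamma w=\Gamma\one$ and
$\sum_i\pi_iw_i=m$.
\end{lemma}

\begin{lemma}[Spanning sample]
\label{lem:barrier}
There is a random $\omega\in\R^n_{\ge0}$ with $\E\omega_i\le14\pi_i$ for all
$i$, which always has at most $14m$ nonzero entries and satisfies
$G:=\sum_i\omega_iy_iy_i\T\succeq I_m$.
\end{lemma}

For $w$ as in Lemma~\ref{lem:round} put $W(a)=\sum_ia_i(w_i-1)v_i$. Applying the
covariance bound to each value coordinate, and using $\E|w_i-1|\le2$,
\begin{equation}
\label{eq:W}
 \E\norm{W(a)}\le\sqrt2\,\norm a_\pi,\qquad\E\norm{W(a)}\le2\norm a_1 .
\end{equation}
The same bounds hold for $\sum_ia_i(w_i-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a),(b)]
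Take $M$ from Theorem~\ref{thm:decomp} with $\eta=c\eps$. We prove the guarantee
for every $q\in Q_M$. Write $p(q)=M\T\gamma+g+h$ with
$\norm g_\pi+\norm h_1\le40\eta$.

(a) Draw $w$ with $\Gamma=M$, and independently draw $\omega$. Put
\[
 \Xi=\sum_i\pi_i(1-w_i)v_iy_i\T,\qquad
 z_i=w_iv_i+\frac{\omega_i}{\pi_i}\,\Xi G^{-1}y_i,\qquad
 u_i=w_i+\eta\frac{\omega_i}{\pi_i}.
\]
Let $S=\{i:u_i>0\}$ and $\tilde v_i=z_i/u_i$; note that $z_i=0$ off $S$. Then
$|S|\le17m+1\le36R$. The weights do not involve $V$, and $z$ is linear in $V$.
Since $\norm\Xi\le\sum_i\pi_i(1+w_i)=2m$, we have $\norm{\tilde v_i}\le2m/\eta$.

\emph{Numerator.} Let $F(a)=\sum_ia_i(z_i-v_i)$. By construction
$\sum_i\pi_i(z_i-v_i)y_i\T=-\Xi+\Xi G^{-1}G=0$. As $M_i=\pi_i\Sigma^{1/2}y_i$,
the map $F$ vanishes on the row space of $M$, and $F(p(q))=F(g)+F(h)$. For any
$a$,
\[
 F(a)=W(a)+\Xi x_a,\qquad x_a=G^{-1}\sum_i\omega_i\frac{a_i}{\pi_i}y_i .
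\]
For fixed $x$ we have $\Xi x=-W(a')$ with $a_i'=\pi_i\inner{y_i}x$, and
$\norm{a'}_\pi=\norm x$ by~\eqref{eq:lewis}. Since $x_a$ is independent of $w$,
\eqref{eq:W} gives $\E\norm{\Xi x_a}\le\sqrt2\,\E\norm{x_a}$. By Cauchy--Schwarz,
\[
 x_g\T Gx_g=\sum_i\omega_i\frac{g_i}{\pi_i}\inner{y_i}{x_g}
 \le\Bigl(\sum_i\omega_i\frac{g_i^2}{\pi_i^2}\Bigr)^{1/2}(x_g\T Gx_g)^{1/2},
\]
so $\E\norm{x_g}^2\le\E\,x_g\T Gx_g\le14\norm g_\pi^2$. The triangle inequality
gives $\E\norm{x_h}\le14\norm h_1$. Altogether
\[
 \E\norm{F(p(q))}\le(2+14\sqrt2)(\norm g_\pi+\norm h_1)\le880\eta .
\]

\emph{Denominator.} Let $\beta=B_H(q)/B(q)=\sum_ip_i(q)u_i$. Since $Mw=M\one$,
we have $\beta-1=\inner{g+h}{w-\one}+\eta\sum_ip_i(q)\omega_i/\pi_i$. Hence
$\E|\beta-1|\le80\eta+14\eta=94\eta$.

\emph{Ratio.} We have
$\beta\,(\Attn_H(q)-\Attn(q))=F(p(q))-(\beta-1)\Attn(q)$. So
$t:=\min\{1,\norm{\Attn_H(q)-\Attn(q)}\}$ satisfies
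\begin{equation}
\label{eq:X}
 t=\beta t+(1-\beta)t\le X:=\norm{F(p(q))}+2|\beta-1|,\qquad
 \E X\le1068\eta\le\eps/16 .
\end{equation}
By Markov's inequality $X\le\eps$ with probability at least $\frac{15}{16}$, and
this implies~\eqref{eq:guarantee}.

(b) Let $\Gamma$ consist of the rows of $M$ and their entrywise products with
the $\dv$ columns of $V$. Draw $w$ and put $u=w$ and $z_i=w_iv_i$. The size is
at most $m+2m(\dv+1)+1\le(4\dv+8)R$. Now $F=W$ vanishes on the row space of $M$
by the choice of $\Gamma$. By~\eqref{eq:W}, $\E\norm{F(p(q))}$ and
$\E|\beta-1|$ are at most $80\eta$, so~\eqref{eq:X} holds again.
\end{proof}

\begin{proof}[Proof of the upper bound on $b(\eps)$]
Draw $w$ and $\omega$ in (a) from the shared randomness, so that the decoder
knows $S$ and $u$. Round each $\tilde v_i$ to an $\eps/2$-net of the ball of
radius $2m/\eta$. This takes $O(\dv\log(R/\eps))$ bits per key and moves every
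output by at most $\eps/2$. By~\eqref{eq:X}, $X\le\eps/2$ with probability at
least $\frac78$.
\end{proof}

% =====================================================================
\section{Efficient construction}
\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(a) Run Definition~\ref{def:search} with $\eta=c\eps$. There are
$O(R\log(1/\eps))$ insertions and no more deletions than insertions, and
$R\le n$. The Lewis weights minimise an explicit convex function. The residual
$\res_M(p(q))$ is the value of a second-order cone program, so a finite list can
be scanned. The proofs of Lemmas~\ref{lem:round} and~\ref{lem:barrier} are
efficient algorithms.

(b) This is the sample-compression argument of~\cite{LW86}. The sample lies in
$Q$, so $m\le2R$. Let $\beta_m$ be the fraction in the statement. A fixed set of
$m$ sample positions, if its rows are independent, determines a region $Q_M$
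that is independent of the other $N-m$ samples. The probability that
$\nu(Q_M)<1-\beta_m$ and all those samples lie in $Q_M$ is at most
$e^{-\beta_m(N-m)}=\delta(2N)^{-m}$. Summing over the at most $N^m$ sets of
positions and over $1\le m<N$ gives at most $\delta$. The region returned is one
of these regions and contains every sample.

The certificate is Lemma~\ref{lem:half} combined with the lower bound of
Section~\ref{sec:lb}.
\end{proof}

\begin{openproblem}[Finding an uncovered query]
\label{prob:oracle}
When $Q$ is a ball in high dimension, can a query with residual within a
constant factor of the maximum be found in polynomial time?
\end{openproblem}

% =====================================================================
\section{All queries at once}
\label{sec:uniform}

A net of $Q$ would bring back the radius. We partition query space by
hyperplanes instead.

\begin{lemma}[Cells]
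\label{lem:cells}
Given $N$ heads of size at most $s$ and $\zeta\in(0,\frac12]$, there is a
partition of $\R^{\dk}$ into $\exp O\bigl(\dk\log((1+N/\dk)s/\zeta)\bigr)$
cells, on each of which the normalised softmax weights of every head vary by at
most $\zeta$ in $\ell_1$.
\end{lemma}

\begin{proof}
Let $\beta=\zeta/6$ and $T=\lceil\beta^{-1}\log(s/\beta)\rceil$. For each head,
with logits $\lambda_i(q)=q\T k_i+\log u_i$, take the affine functions
$\lambda_j-\lambda_i-t\beta$ for $i,j\in S$ and $t=0,\dots,T$. The cells are the
sign classes of all these functions, and Fact~\ref{fact:arr} counts them. At two
queries of one cell a head has a common largest logit $\lambda_j$. Let $x,x'$ be
the vectors $(e^{\lambda_i-\lambda_j})_i$ at the two queries. For each $i$,
either $x_i,x_i'\le\beta/s$ or they agree within a factor $e^\beta$. Since
$\norm x_1\ge1$, it follows that $\norm{x-x'}_1\le3\beta\norm x_1$, and the
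normalised vectors differ by at most $6\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We symmetrise as in~\cite{VC71}. The heads have finitely many possible
outcomes, so no question of measurability arises. Let $s$ bound their sizes and
$\kappa\ge1$ the norms of their values. Let $\mathcal B$ be the event that at
some $q\in Q_M$ at least $L/2$ heads err by more than $7\eps$. Outside
$\mathcal B$, at every $q\in Q_M$, the ball defining the median has radius at
most $14\eps$ and contains an output within $7\eps$ of $\Attn(q)$. So it
suffices to bound $\Prob(\mathcal B)$.

Draw $L$ further \emph{ghost} heads. Given $\mathcal B$ and a witness $q$,
Markov's inequality shows that with probability at least $\frac12$ at most $L/8$
ghosts err by more than $\eps$ at $q$. Call the joint event $\mathcal B'$.

Apply Lemma~\ref{lem:cells} to all $2L$ heads with $\zeta=\eps/\kappa$, so that
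each output varies by at most $\eps$ on a cell, and fix a point $q_C$ in each
cell $C$. For a cell $C$ and a head $j$ among the $2L$, let $J(C,j)$ be the set
of heads whose output at $q_C$ is more than $4\eps$ from that of $j$. These sets
are defined without reference to which heads are ghosts.

On $\mathcal B'$, let $C$ contain the witness and let $j$ be a ghost with error
at most $\eps$ there. Every such ghost lies outside $J(C,j)$, and every head
with error above $7\eps$ lies inside. So $J(C,j)$ contains at least $3L/8$ more
originals than ghosts.

Pair the originals with the ghosts and swap each pair independently with
probability $\frac12$; this preserves the joint law. For a fixed set of heads
the excess of originals is a sum of $L$ independent symmetric variables in
$[-1,1]$. By Hoeffding's inequality it reaches $3L/8$ with probability at most
$e^{-9L/128}$. A union bound over $(C,j)$ gives
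\[
 \Prob(\mathcal B)\le2\Prob(\mathcal B')\le
 4L\exp\Bigl(O\bigl(\dk\log((1+L/\dk)s\kappa/\eps)\bigr)-\tfrac9{128}L\Bigr).
\]
This is at most $\delta$ when $L$ is a large enough multiple of
$\dk\log(s\kappa/\eps)+\log(1/\delta)$. For the heads of part (a), $s=36R$ and
$\kappa=O(R/\eps)$; for the coresets, $s=O(\dv R)$ and $\kappa=1$.
\end{proof}

When the decoder has the keys, it is enough to store the rounded outputs at
$O(R)$ queries. The argument is an iterative construction in the sense
of~\cite{GRU12}.

\begin{proof}[Proof of the upper bound on $b^{\rm all}(\eps)$]
Take $M$ from Theorem~\ref{thm:decomp} with $\eta=c\eps$. We first bound the
coefficients in a decomposition $p(q)=M\T\gamma+g+h$. With
$x=\Sigma^{1/2}\gamma$ we have $(M\T\gamma)_i=\pi_i\inner{y_i}x$, so
by~\eqref{eq:lewis}
$\norm{M\T\gamma}_\pi^2=\norm x^2=\sum_i\pi_i\inner{y_i}x^2\le\norm x\norm{M\T\gamma}_1$.
Therefore
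\[
 11\eta|\gamma_j|\le t_j|\gamma_j|\le\norm{M\T\gamma}_\pi\le\norm{M\T\gamma}_1
 \le1+\sqrt m\norm g_\pi+\norm h_1\le2\sqrt m .
\]

Store the $m$ outputs at the anchors to within $\zeta=\eta^2/m^2$; then
$2\zeta\norm\gamma_1\le\eta$. Let $\mathcal V_0$ be the compact convex set of
value matrices, with rows in the unit ball, whose outputs at the anchors are
within $\zeta$ of the stored vectors. Use the Hilbert norm
$|V|^2=\sum_i\pi_i\norm{v_i}^2$, which is at most $m$ on $\mathcal V_0$. For
$V',V''\in\mathcal V_0$ and $q\in Q$,
\begin{equation}
\label{eq:stable}
 \norm{(V'-V'')\T p(q)}\le\eta+\norm g_\pi|V'-V''|+2\norm h_1
 \le\eta+40\eta\max\{2,|V'-V''|\}.
\end{equation}
By Lemma~\ref{lem:cells} for the full head, there is $Q_0\subseteq Q$ with
$\log|Q_0|=O(\dk\log(n/\eta))$ such that $p(Q_0)$ is an $\eta$-net of $p(Q)$ in
$\ell_1$.

Given $\mathcal V_t\ni V$, let $V_t$ be its element of least norm. If
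$\norm{(V_t-V)\T p(q)}>83\eta$ for some $q\in Q_0$, store the index of $q$ and a
vector within $\eta$ of $\Attn(q)$. Let $\mathcal V_{t+1}$ consist of the
members of $\mathcal V_t$ whose output at $q$ is within $\eta$ of that vector.
Then $\norm{(V_{t+1}-V_t)\T p(q)}>81\eta$, so $|V_{t+1}-V_t|>2$
by~\eqref{eq:stable}. Since $V_t$ has least norm in a convex set containing
$V_{t+1}$, we get $|V_{t+1}|^2>|V_t|^2+4$. So the process stops after at most
$m/4$ steps. The decoder recomputes the last $V_t$, whose error is at most
$85\eta\le\eps$ on all of $Q$. The message has
$O(m\dv\log(m/\eta)+m\dk\log(n/\eta))$ bits, and $m\le\min\{n,2R\}$.
\end{proof}

% =====================================================================
\section{Lower bounds}
\label{sec:lb}

The last part of Theorem~\ref{thm:main} is an INDEX argument with one bit per
query and value coordinate, as in~\cite{HO25,KSHZK25,LAK26}. Here the keys are
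given, and Definition~\ref{def:R} supplies the queries. Table~\ref{tab:summary}
collects the comparisons.

\begin{proof}[Proof of the lower bound on $b(\eps)$]
Let $q_1,\dots,q_r$ be $2\eps$-shattered, and let
$\sigma\in\{\pm1\}^{r\times\dv}$ be uniform, with rows $\sigma_j$.
Applying~\eqref{eq:shatter} to each column gives $V$ with entries in
$[-\dv^{-1/2},\dv^{-1/2}]$ and $\Attn(q_j)=2\eps\sigma_j/\sqrt{\dv}$ for all
$j$. Guess $\sigma_j$ by the signs of the answer at $q_j$. A wrong sign
contributes at least $4\eps^2/\dv$ to the squared error, so an answer within
$\eps$ has at most $\dv/4$ wrong signs. The expected fraction of wrong guesses
is thus at most $\frac14+\frac34\cdot\frac14=\frac7{16}$. Let $H_2$ be the binary
entropy. By subadditivity of entropy, Fano's inequality and concavity, the
entropy of $\sigma$ given the message and the shared randomness is at most
$r\dv H_2(\frac7{16})$. Hence $b\ge(1-H_2(\frac7{16}))r\dv\ge r\dv/100$.
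\end{proof}

\begin{table}[hbp]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Guarantee & Keys & Upper bound & Lower bound & Holds for\\
\midrule
each query & stored & $O(R)$ keys & $\Omega(\dv R)$ bits & every instance\\
each query & free & $O(\dv R\log(R/\eps))$ bits & $\Omega(\dv R)$ bits & every instance\\
all queries & free & $O((\dk+\dv)R\log(n/\eps))$ bits & $\Omega(\dv R)$ bits & every instance\\
all queries & stored & $O(\dk R\log(R/\eps))$ keys & $\Omega(\dk^2R)$ bits & Prop.~\ref{prop:sep}(i)\\
\bottomrule
\end{tabular}
\caption{A stored key, with its weight and value, is $\dk+\dv+1$ numbers. Upper
and lower bounds evaluate $R$ at margins a constant factor apart. The last lower
bound is for a particular family at constant accuracy.}
\label{tab:summary}
\end{table}

% =====================================================================
\section{The query ball}
\label{sec:ball}

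\begin{proof}[Proof of Theorem~\ref{thm:ball}]
(a) Let $s_i=\max_{q\in Q}p_i(q)$, attained at $q_i$, and let
$\mathfrak S=\sum_is_i$ be the total sensitivity~\cite{LS10}.
Lemma~\ref{lem:chi} with $\mu=s/\mathfrak S$ gives
$R(\eps)\le\mathfrak S/\eps^2$. We bound $\mathfrak S$ by the reciprocal of an
energy, in the spirit of~\cite{LM16}. From $p_j(q_i)=s_ie^{q_i\T(k_j-k_i)}$ and
the inequality of arithmetic and geometric means,
\[
 \mathfrak S=\sum_{i,j}\frac{s_ip_j(q_i)+s_jp_i(q_j)}2
 \ge\sum_{i,j}s_is_je^{-\frac12(q_i-q_j)\T(k_i-k_j)}.
\]
The point $x_i=\frac12(q_i/\rho+k_i)$ lies in the unit ball. Lift it to
$\tilde x_i=(x_i,\sqrt{1-\norm{x_i}^2})\in S^d$. Since
$a\T a'\le\norm{(a+a')/2}^2$ for all vectors $a,a'$,
\[
 (q_i-q_j)\T(k_i-k_j)\le\rho\norm{x_i-x_j}^2\le\rho\norm{\tilde x_i-\tilde x_j}^2
 =2\rho(1-\tilde x_i\T\tilde x_j).
\]
Regard $\mu$ as a measure on the points $\tilde x_i$, and put
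$\mathcal E(\mu)=\iint e^{\rho(x\T y-1)}\,d\mu\,d\mu$. Then
$\mathfrak S\ge\mathfrak S^2\mathcal E(\mu)$. The kernel is positive definite,
and the uniform measure $\mu_0$ has constant potential $1/\Lambda_d(\rho)$. So
$0\le\mathcal E(\mu-\mu_0)=\mathcal E(\mu)-1/\Lambda_d(\rho)$, and
$\mathfrak S\le\Lambda_d(\rho)$.

For the lower bound draw $N=\lceil\Lambda_{d-1}(\rho)/24\rceil$ independent
uniform keys $k_i\in S^{d-1}$ and add their antipodes. The sum
$Y_i=\sum_{j\ne i}\sum_\pm e^{\rho(\pm k_i\T k_j-1)}$ has mean
$2(N-1)/\Lambda_{d-1}(\rho)\le\frac1{12}$. So in some outcome $Y_i\le\frac16$
for at least $N/2$ indices. For these,
$p_i(\rho k_i)\ge(1+\frac16+e^{-2\rho})^{-1}\ge\frac34$. Giving $k_i$ the value
$\sigma_i$ shows that their queries $\rho k_i$ are $\frac12$-shattered. Thus
$R(\frac12)\ge\Lambda_{d-1}(\rho)/48$.

It remains to compare dimensions. The function
$\phi_d(\rho)=e^\rho/\Lambda_d(\rho)$ has the series
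$\sum_{j\ge0}\rho^{2j}/\bigl(2^jj!\prod_{l<j}(d+1+2l)\bigr)$, with $l$ starting
at $0$. Passing from $d$ to $d-1$ multiplies the $j$th term by
\[
 \prod_{l<j}\frac{d+1+2l}{d+2l}\le\prod_{l<j}\sqrt{\frac{d+1+2l}{d-1+2l}}
 =\sqrt{1+\frac{2j}{d-1}}.
\]
The mean of $2j$, weighted by the terms of $\phi_d$, is
$\rho\phi_d'/\phi_d\le\rho$. Jensen's inequality gives
$\phi_{d-1}\le\phi_d\sqrt{1+\rho/(d-1)}$, as required.

(b) Centring gives $B(q)\ge n$ by Jensen's inequality. With
$\psi(z)=\bigoplus_{j\ge0}z^{\otimes j}/\sqrt{j!}$ we have
$e^{q\T k}=\inner{\psi(q/\sqrt\rho)}{\psi(\sqrt\rho\,k)}$, and both vectors have
norm at most $e^{\rho/2}$. So a matrix $M$ of $r$ rows $p(q_j)$ is a product of
two operators whose Hilbert--Schmidt norms are at most $\sqrt r\,e^{\rho/2}/n$
and $\sqrt n\,e^{\rho/2}$. Its singular values sum to at most $e^\rho\sqrt{r/n}$,
and their geometric mean is at most $e^\rho/\sqrt{rn}$. If~\eqref{eq:shatter}
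holds, Lemma~\ref{lem:vol} with $\alpha_i=r/n$ gives
\[
 \eps\le\sqrt e\,\sqrt{n/r}\,\det(MM\T)^{1/(2r)}\le\sqrt e\,e^\rho/r .
\]

(c) Here $n\sum_ip_i(q)^2\le\frac1n\sum_ie^{2q\T k_i}\le e^{2\tau^2\rho^2}$.
Apply Lemma~\ref{lem:chi} with $\mu$ uniform.
\end{proof}

% =====================================================================
\section{Conclusion}

The memory an attention head needs is set by the number of independent bits its
queries can retrieve, and a softmax head with a comparable number of keys
attains it. This holds for each key set and each query set, whatever their
norms. If $R$ is comparable to $n$, no scheme that works for all bounded values
uses $o(n\dv)$ bits; if $R$ is small, the anchor search finds a compression and
a matching certificate.

The optimality is over worst-case values and allows a constant factor in the
accuracy, which in our proofs is large. The construction reads the whole cache,
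and for a ball in high dimension its efficiency depends on Open
Problem~\ref{prob:oracle}. We do not know whether a single head with synthetic
keys can replace the median of Theorem~\ref{thm:uniform}. We have not measured
$R$ on trained models, and make no claim about its size there.

% =====================================================================
\appendix
\section{Tools}

\begin{fact}[Volume of a zonotope~\cite{She74}]
\label{fact:zono}
For $N\in\R^{r\times n}$, $\vol N[-1,1]^n=2^r\sum_{|J|=r}|\det N_J|$.
\end{fact}

\begin{fact}[Arrangements]
\label{fact:arr}
A family of $F$ affine functions on $\R^d$ takes at most
$\sum_{i\le d}2^i\binom Fi\le(2e(1+F/d))^d$ sign patterns in $\{-,0,+\}^F$.
\end{fact}

This follows from the recursion $f(F,d)\le f(F-1,d)+2f(F-1,d-1)$ for the maximum
number of patterns.

\begin{fact}[Nearly orthogonal vectors]
\label{fact:code}
For $n\ge2$, $t\in(0,1)$ and $d>4t^{-2}\log n$, there are $n$ unit vectors in
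$\R^d$ whose pairwise inner products are at most $t$ in absolute value.
\end{fact}

This is a union bound over pairs of uniform vectors, using the cap estimate
$\Prob(|x_1|\ge t)\le2e^{-dt^2/2}$ on $S^{d-1}$.

\section{Proofs for Section~\ref{sec:reduction}}
\label{app:sampling}

The first proof runs the cube method~\cite{DT04} with the sub-isotropic steps
of~\cite{BG17,Ban19}. For a square matrix, $\diag U$ denotes its diagonal part.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We claim that for every subspace $\mathcal K\subseteq\R^N$ of dimension at least
$N/2$ there is $U\succeq0$ of trace one, with range in $\mathcal K$ and
$U\preceq2\diag U$. If not, the minimax theorem for
$\inner{U-2\diag U}Y=\inner U{Y-2\diag Y}$ gives $Y\succeq0$ of trace one with
$x\T Yx>2x\T(\diag Y)x$ for all unit $x\in\mathcal K$. By compactness we may
perturb $Y$ to be positive definite. Then
$(\diag Y)^{-1/2}Y(\diag Y)^{-1/2}$ is positive definite, has trace $N$, and has
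at least $N/2$ eigenvalues greater than $2$. This is impossible. The matrix $U$
is found by a semidefinite program.

Start at $w=\one$ in the box $\prod_i[0,1/\pi_i]$, and call $i$ \emph{free} if
$0<w_i<1/\pi_i$. While there are $N\ge2(D+1)$ free indices, let $\mathcal K$ be
the space of vectors $x$ supported on them with $\Gamma x=0$ and
$\inner\pi x=0$. Take $U$ from the claim and write $U=\sum_lx_lx_l\T$ with
nonzero $x_l\in\mathcal K$. Let $\alpha_l,\beta_l>0$ be maximal such that
$w+\alpha_lx_l$ and $w-\beta_lx_l$ lie in the box. Choose $l$ with probability
proportional to $1/(\alpha_l\beta_l)$. Move to the first of these points with
probability $\beta_l/(\alpha_l+\beta_l)$, and otherwise to the second.

Given $l$, the step has mean zero and covariance $\alpha_l\beta_lx_lx_l\T$; so
its covariance given the past is a multiple of $U$. Each step fixes at least one
more coordinate, so there are at most $n$ steps. Martingale increments are
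uncorrelated, hence the final $w$ has $\E w=\one$ and
$\Cov(w)\preceq2\diag\Cov(w)$. Moreover
$\operatorname{Var}w_i\le\E w_i^2\le1/\pi_i$. The linear constraints are
preserved throughout. At the end at most $2D+1$ indices are free, and at most
$m$ have $w_i=1/\pi_i$ because $\sum_i\pi_iw_i=m$.
\end{proof}

The second proof is the lower barrier of~\cite{BSS12}, randomised as
in~\cite{CP19,CD24}.

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
For a symmetric $m\times m$ matrix $A$, let $\lambda(A)$ be the unique number
below its spectrum with $\tr(A-\lambda(A)I)^{-1}=1$. Start from $A=0$, so that
$\lambda=-m$. Given $A$, put $\lambda=\lambda(A)$ and $Y=(A-\lambda I)^{-1}$.
Choose $i$ with probability $\pi_iy_i\T Yy_i$; these probabilities sum to
$\tr Y=1$. Add the weight $1/(y_i\T Yy_i)$ to index $i$, so that
$A'=A+y_iy_i\T/(y_i\T Yy_i)$. The expected weight that a step adds to index $i$
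is exactly $\pi_i$.

By the Sherman--Morrison formula, $Y'=(A'-\lambda I)^{-1}\preceq Y$ has trace
$1-\xi$, where
\[
 \xi=\frac{y_i\T Y^2y_i}{2y_i\T Yy_i}\le\frac{\norm Y}2,\qquad
 \E\xi=\frac{\tr Y^2}2 .
\]
Put $\theta=2\xi/(3\tr Y^2)$. Then $\E\theta=\frac13$ and
$\theta\norm Y\le\frac13$; since $\norm Y\ge1/m$, also $\theta\le m/3$. For
$x\ge0$ with $\theta x\le\frac13$ we have
$x/(1-\theta x)\le x+\frac32\theta x^2$. Applying this to the eigenvalues of
$Y'$ shows that $\lambda+\theta$ lies below the spectrum of $A'$ and
\[
 \tr(A'-(\lambda+\theta)I)^{-1}\le1-\xi+\tfrac32\theta\tr Y^2=1 .
\]
Hence $\lambda(A')\ge\lambda+\theta$.

Let $T$ be the first step after which $\lambda\ge m$; then $A\succeq mI$. Up to
time $T$ the increments $\theta$ sum to at most $2m+m/3$. Optional stopping at
$\min\{T,t\}$, with $t\to\infty$, gives $\E T\le7m$. The expected total weight
of index $i$ is therefore $\pi_i\E T\le7m\pi_i$. Let $\omega$ be the vector of
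total weights divided by $m$, and restart whenever $T$ exceeds $14m$. This
conditions on an event of probability at least $\frac12$, so
$\E\omega_i\le14\pi_i$.
\end{proof}

% =====================================================================
\end{document}
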